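\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\mar}{\mathrm{mar}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\Secret}{\mathrm{Secret}}
\newcommand{\Slack}{\mathrm{Slack}}
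\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\Vup}{\overline{V}}
\newcommand{\Vlo}{\underline{V}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Optimal Prior-Free Mechanisms for No-Regret Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of policy regret for a Principal who contracts with, or persuades, a long-lived no-regret Agent when the states of nature are arbitrary and there is no common prior. Without alignment assumptions, \citet{CRS} obtained regret $\tilde O(T^{-1/8})$ for linear contracts and $\tilde O(T^{-1/10})$ for Bayesian Persuasion with two states. Under the same behavioral assumptions we obtain $O(T^{-1/4})$, and we prove matching lower bounds. The upper bound holds for general contracts, and for persuasion with any number of states under a generic condition that we show to be necessary. Up to logarithmic factors, the rate persists when the benchmark is the class of \emph{all} contracts or \emph{all} signal schemes, and for linear contracts the mechanism runs in polynomial time. The main tool is a way to compete with $M$ benchmark policies while offering only $O(\log M\log T)$ small menus of policies, so that the Agent has few situations in which to learn. Finally, we give a one-shot condition that decides, up to a single benchmark policy, which games admit vanishing policy regret.
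\end{abstract}

\section{Introduction}

In a Principal Agent problem, the Principal commits to a policy, the Agent responds with an action, and both payoffs depend on an unknown state of nature. Two examples run through this paper.
\begin{enumerate}
\item \textbf{Contract Theory}: A firm promises a supplier a payment for each possible outcome of a job. The outcome depends on the supplier's effort and on conditions that neither party controls.
\item \textbf{Bayesian Persuasion} \citep{KG}: A seller designs a test of her product. A buyer sees the result and decides what to purchase.
\end{enumerate}
The textbook analysis gives the two parties a common prior over the state. \citet{CHJ} replaced the prior with repetition. The states form an arbitrary sequence, the Agent satisfies no-regret conditions, and the Principal forecasts the next state. She is judged by \emph{policy regret}: her payoff is compared with what a fixed policy would have earned, given how the Agent would have responded to that policy. \citet{CRS} made this approach computationally efficient. For two classes of games they also removed the ``alignment'' assumption, which limits how much the Agent's near-ties can hurt the Principal. Three difficulties remain.
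\begin{enumerate}
\item \textbf{Rates}: Their regret bounds are $\tilde O(T^{-1/8})$ for linear contracts and $\tilde O(T^{-1/10})$ for binary-state persuasion, with no matching lower bounds. (Retuning their parameters for linear contracts gives $\tilde O(T^{-1/5})$.)
\item \textbf{Benchmarks}: The benchmark class must be finite, and regret grows polynomially with its size and with the number of states.
\item \textbf{Scope}: General contracts and persuasion with more than two states are not covered. They ask which games admit their approach.
\end{enumerate}

\subsection{Our Results}

We work in the model of \citet{CRS}, with their two behavioral assumptions and no alignment assumption. Let $\eps$ be the Agent's average swap regret in excess of the usual $T^{-1/2}$ term. The rates quoted above are for $\eps=0$.

\paragraph{Optimal Rates:} For contracts and for persuasion, against any fixed finite benchmark class, we obtain policy regret $O(\sqrt\eps+T^{-1/4})$ (Theorems~\ref{thm:contract} and~\ref{thm:bayes}). No mechanism does better, even for linear contracts or binary-state persuasion (Theorem~\ref{thm:lower}). Both upper bounds come from a general theorem (Theorem~\ref{thm:main}), which replaces the stable policy oracles of \citet{CRS} with a weaker object that we call a \emph{stabilizer}. Its bound does not depend on the number of states.

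\paragraph{Competing with Every Policy:} A large benchmark class creates an obstacle that better forecasts cannot remove. The Agent learns separately under each policy he is offered. If he is offered $N$ policies his regret can be of order $\sqrt{N/T}$, which costs the Principal order $(N/T)^{1/4}$. We show that she can compete with $M$ benchmarks using a number of policies that grows only as $\log M\log T$. This gives regret $\tilde O(\sqrt\eps+T^{-1/4})$ against the continuum of all contracts or all signal schemes (Theorem~\ref{thm:continuum}).

\paragraph{Which Games Need No Alignment:} Our contract result needs no condition on costs or outcomes. Our persuasion result allows any number of states and state-dependent Sender payoffs. It needs a generic regularity condition on Receiver, and this condition is necessary (Corollary~\ref{cor:iff}). In an arbitrary game, call a benchmark policy \emph{matched} if under every prior the Principal can approach, with ties broken against her, what that policy earns with ties broken in her favor. Vanishing regret is possible if all benchmarks are matched, and impossible if two are unmatched (Theorem~\ref{thm:general}).

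\begin{center}
\begin{tabular}{lccc}
\toprule
Fixed game, $\eps=0$ & \citet{CRS} & Finite benchmark & All policies\\
\midrule
Linear contracts & $\tilde O(T^{-1/8})$ & $O(T^{-1/4})$ & $\tilde O(T^{-1/4})$\\
General contracts & --- & $O(T^{-1/4})$ & $\tilde O(T^{-1/4})$\\
Persuasion, two states & $\tilde O(T^{-1/10})$ & $O(T^{-1/4})$ & $\tilde O(T^{-1/4})$\\
Regular persuasion, any states & --- & $O(T^{-1/4})$ & $\tilde O(T^{-1/4})$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Guide to the Paper} Sections~\ref{sec:model} and~\ref{sec:behavior} give the model and the assumptions on the Agent. Section~\ref{sec:stab} reduces policy regret to stabilizers, and Section~\ref{sec:construct} builds them. Section~\ref{sec:general} treats arbitrary games, and Section~\ref{sec:imposs} gives the lower bounds. Deferred proofs are in the appendices.

\subsection{Additional Related Work}

\citet{DSS} study commitment against no-regret learners with complete information. \citet{LC} keep the common prior and show that an Agent with average regret $\eps$ costs the Principal $\Theta(\sqrt\eps)$ of her Stackelberg value. Our rates show that this loss survives, and does not grow, when the prior is dropped and the benchmark is counterfactual. Our lower bounds combine their Agent, who makes $\sqrt\eps$-sized mistakes with probability $\sqrt\eps$, with an Agent who conditions on the first policy, as in the impossibility proofs of \citet{CRS}. \citet{CGR} study policy regret with several competing Agents who play in equilibrium.

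The penalized values in Section~\ref{sec:stab} are Lagrangian relaxations of the best-case and worst-case values of \citet{CHJ}. Mixing a contract with the Principal's reward is a known way to repair approximate incentives \citep{DRT}. \citet{ZIX} and \citet{LC} perturb signal schemes to make obedience strict, for priors bounded away from the boundary of the simplex. Our forecasts can approach the boundary, and we need one short list of schemes that serves all of them.

Our forecaster is a variant of that of \citet{NRRX}, analyzed as in defensive forecasting \citep{VTS}. \citet{RS} and \citet{Riv} forecast for infinitely many decision makers by counting best-response regions on a grid of forecasts. We use a similar count, with randomly perturbed forecasts in place of the grid.

\citet{BGIKM} showed that a learner who receives the better of two experts has regret $O(\log M)$. \citet{KV} and \citet{GVW} reduce switching by lazy sampling. Lemma~\ref{lem:pair} combines these ideas with a new learning-rate schedule to obtain regret $O(\log M)$ and $O(\log M\log T)$ switches at once. With one expert, $S$ switches force regret $\Omega(T/S)$ \citep{AT}.

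\section{Model}\label{sec:model}

A game has a policy space $\cP$, a benchmark class $\cP_0\subseteq\cP$, a finite action space $\cA$, and a finite state space $\cY$. The Agent's utility is $U(a,p,y)\in[-1,1]$ and the Principal's is $V(a,p,y)\in[-1,1]$. We identify actions and states with point masses and extend utilities linearly to distributions. For $\pi\in\Delta(\cY)$, let $a^*(p,\pi)$ maximize $U(\cdot,p,\pi)$, with ties broken first in favor of $V(\cdot,p,\pi)$ and then by a fixed order. Write
\[
\gap(a,p,\pi)=U(a^*(p,\pi),p,\pi)-U(a,p,\pi)\ge 0 .
\]

A state sequence $y_{1:T}$, with $T\ge2$, is fixed in advance and is unknown to the Principal. In round $t$ she makes a forecast $\pi_t\in\Delta(\cY)$, offers a policy $p_t$, and recommends $r_t=a^*(p_t,\pi_t)$. The Agent sees $(p_t,r_t)$ and draws an action $a_t$ as a function of everything he has seen. Then $y_t$ is revealed. A \emph{mechanism} chooses $\pi_t$ and $p_t$ using past states and its own randomness $\omega$. It never uses the Agent's actions.

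We call this interaction the \emph{deployed run}. In the \emph{benchmark run} for $q\in\cP_0$, the states, forecasts and Agent's algorithm are the same, but round $t$ offers $q$ and recommends $a^*(q,\pi_t)$. Let $a_t^q$ be the Agent's action in that run.

\begin{definition}[Policy Regret]
With $\E_a$ denoting expectation over the Agent's randomness,\footnote{If $\cP_0$ is infinite and a supremum over it is not measurable, read $\E_\omega$ as outer expectation.}
\[
\PR=\E_\omega\sup_{q\in\cP_0}\E_a\Big[\frac1T\sum_{t=1}^T\big(V(a^q_t,q,y_t)-V(a_t,p_t,y_t)\big)\Big].
\]
\end{definition}

\begin{definition}[Width]
The width of a mechanism is the maximum, over state sequences, of the expected number of distinct policies that it offers.
\end{definition}

\section{Behavioral Assumptions}\label{sec:behavior}

Fix $\omega$ and a run. A \emph{context} is a pair $(p,r)$ that occurs in the run. We write $t\in(p,r)$ for its rounds, $n_{p,r}$ for their number, and $\hat\mu_{p,r}$ for the empirical distribution of the Agent's actions in them. Define
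\begin{align*}
\Swap&=\frac1T\,\E_a\max_{h:\cP\times\cA\times\cA\to\cA}\sum_t\big(U(h(p_t,r_t,a_t),p_t,y_t)-U(a_t,p_t,y_t)\big),\\
\Secret&=\frac1T\sum_{(p,r)}\ \sum_{G\in\{U,V\}}\E_a\Big|\sum_{t\in(p,r)}\big(G(a_t,p,y_t)-G(\hat\mu_{p,r},p,y_t)\big)\Big| .
\end{align*}
\citet{CRS} make two assumptions on every run. \emph{No Contextual Swap Regret} says that $\Swap\le\eps_{\rm swap}$. \emph{No Secret Information} says that each expectation in $\Secret$ is $O(\sqrt{n_{p,r}})$. They show that the first assumption alone is not enough. Our bounds use the two only through one number.

\begin{definition}[Slack and Admissibility]
Let $\Slack=\E_\omega\sup_{\rm runs}(\Swap+\Secret)$. Against a mechanism of width $N$, the Agent is \emph{$\eps$-admissible} on $y_{1:T}$ if
\[
\Slack\le\eps+C\sqrt{N|\cA|/T}.
\]
Here $C$ is a fixed, sufficiently large constant, which $O(\cdot)$ may hide.
\end{definition}

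By Cauchy--Schwarz, the two assumptions imply $\eps_{\rm swap}$-admissibility. The rates in \citet{CRS} take $\eps_{\rm swap}$ of order $\sqrt{(\text{number of policies})/T}$. For fixed $|\cA|$, this is what the Agent gets by running the algorithm of \citet{BM} in each context. It corresponds to $\eps=0$. As in their work, the Principal may use $T$ and $\eps$ to set her parameters.

\section{Games with Stabilizers}\label{sec:stab}

The Agent has a small budget of utility that he can give up, and he may spend it to help or to hurt the Principal. We put a price $\lambda\ge1$ on this budget:
\[
\Vup_\lambda(p,\pi)=\max_{a}\{V(a,p,\pi)-\lambda\,\gap(a,p,\pi)\},\qquad
\Vlo_\lambda(p,\pi)=\min_{a}\{V(a,p,\pi)+\lambda\,\gap(a,p,\pi)\}.
\]
Both values lie in $[-1,1]$ and are continuous in $\pi$. As $\lambda$ grows, the first can only fall and the second can only rise.

\begin{definition}[Stabilizer]
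For $\lambda\ge1$ and $\gamma\ge0$, a \emph{$(\lambda,\gamma,m)$-stabilizer} assigns to each $q\in\cP_0$ a menu $\Phi(q)\subseteq\cP$ of at most $m$ policies such that
\[
\max_{p\in\Phi(q)}\Vlo_\lambda(p,\pi)\ge\Vup_\lambda(q,\pi)-\gamma\qquad\text{for all }\pi\in\Delta(\cY).
\]
\end{definition}

For a finite menu $\cM$, let $\psi_\cM(\pi)$ maximize $\Vlo_\lambda(\cdot,\pi)$ over $\cM$, with ties broken by a fixed order. We study two mechanisms. The \emph{static} mechanism offers $\psi_\cM(\pi_t)$ with $\cM=\bigcup_q\Phi(q)$. It is a fixed deterministic function of the forecast, like the rules of \citet{CRS}. The \emph{lazy} mechanism, Algorithm~\ref{alg:lazy}, keeps only two menus open at a time.

\begin{algorithm}[h]
\caption{The lazy mechanism at round $t$}\label{alg:lazy}
\begin{algorithmic}[1]
\State Obtain the forecast $\pi_t$ from the algorithm of Lemma~\ref{lem:forecast}.
\State Obtain a pair $(q_t,q_t')\in\cP_0^2$ from the algorithm of Lemma~\ref{lem:pair}.
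\State Offer $p_t=\psi_{\Phi(q_t)\cup\Phi(q_t')}(\pi_t)$ and recommend $a^*(p_t,\pi_t)$.
\State Give each expert $q\in\cP_0$ the reward $\frac12\big(1+\max_{p\in\Phi(q)}\Vlo_\lambda(p,\pi_t)\big)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $|\cP_0|\le M$ with $M\ge2$, and let $\Phi$ be a $(\lambda,\gamma,m)$-stabilizer. Each mechanism has width at most $N$ and, for every Agent and every state sequence, satisfies
\begin{equation}\label{eq:main}
\PR\le\gamma+2\lambda\,\Slack+O\Big(\lambda\sqrt{N|\cA|L/T}\Big),
\end{equation}
where
\begin{enumerate}
\item[(a)] for the static mechanism, $N=|\bigcup_q\Phi(q)|\le mM$ and $L=\ln(NM|\cA|)$;
\item[(b)] for the lazy mechanism, $N=O(m\ln M\ln T)$ and $L=\ln(mM|\cA|T)$.
\end{enumerate}
In particular, an $\eps$-admissible Agent gives $\PR\le\gamma+O(\lambda\zeta)$, where $\zeta=\eps+\sqrt{N|\cA|L/T}$. Given the menus, both mechanisms run in time polynomial in $m,M,|\cA|,|\cY|$ and $T$.
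\end{theorem}

\begin{remark}[Stable policy oracles]
For each $\pi$, the oracle of \citet{CRS} returns a policy $p$ from a finite set $\cP_{\mathcal O}$ with two properties. Every action with gap less than $\beta$ gives the Principal at least $V(a^*(p,\pi),p,\pi)-\gamma'$. Also, $V(a^*(p,\pi),p,\pi)\ge V(a,q,\pi)-c$ whenever $q\in\cP_0$ and $\gap(a,q,\pi)\le\eps'$. With $\lambda=\max\{1,2/\beta,2/\eps'\}$, actions with larger gaps do not affect $\Vlo_\lambda$ or $\Vup_\lambda$. So $\Phi\equiv\cP_{\mathcal O}$ is a $(\lambda,c+\gamma',|\cP_{\mathcal O}|)$-stabilizer. When $\beta$ and $\eps'$ are of the same order, as in both of their applications, part (a) recovers their Theorem~2 without its factors of $|\cY|$ and $\sqrt{|\cP_0|}$.
\end{remark}

The proof, in Appendix~\ref{app:stab}, rests on two lemmas. The first supplies the forecasts. An \emph{event} is a sequence $E=(E_t)_{t\le T}$ of functions $E_t:\Delta(\cY)\to\{0,1\}$, labelled with a policy $p_E$. Let $n_E=\sum_tE_t(\pi_t)$ and
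\[
\Bias(E)=\max_{a\in\cA,\ G\in\{U,V\}}\Big|\sum_tE_t(\pi_t)\big(G(a,p_E,y_t)-G(a,p_E,\pi_t)\big)\Big| .
\]

\begin{lemma}[Unbiased, Smooth Forecasts]\label{lem:forecast}
For any finite collection $\cE$ of events and any $\theta\in(0,\frac14]$, there is a forecasting algorithm with the following properties on every state sequence.
\begin{enumerate}
\item[(i)] There is a function $\Lambda\ge0$ of the forecasts, with $\E\Lambda\le\ln(13|\cA||\cE|)$, such that $\Bias(E)\le4\theta n_E+\Lambda/\theta$ for all $E\in\cE$.
\item[(ii)] For every nonzero $\ell\in\R^\cY$ and $\delta>0$, the probability that $|\langle\ell,\pi_t\rangle|\le\delta\|\ell\|_\infty$, conditional on the earlier rounds, is at most $4T|\cY|\delta$.
\end{enumerate}
Its running time and number of event evaluations are polynomial in $|\cE|,|\cA|,|\cY|$ and $T$.
\end{lemma}

The second lemma keeps the width small. The Principal sees her own forecast before she chooses a policy, so she can take the better of two menus. Exponential weights moves only when the experts it favors disagree, and those are the rounds in which the better of two samples beats their average. That gain pays for slowing the algorithm down.

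\begin{lemma}[Two Experts, Few Switches]\label{lem:pair}
Suppose at most $M$ experts, $M\ge2$, have rewards $f_t(i)\in[0,1]$ that are fixed in advance. There is a randomized algorithm that chooses $(i_t,j_t)$ from $f_1,\dots,f_{t-1}$ and guarantees
\[
\E\sum_t\max\{f_t(i_t),f_t(j_t)\}\ge\max_i\sum_tf_t(i)-2\ln M .
\]
The expected number of maximal intervals on which the pair is constant is at most
\[
\bar J=(2+24\ln M)(1+\log_2T).
\]
\end{lemma}

Because the lazy mechanism pays only logarithmically for $M$, it extends to infinite classes. A plain net of $\cP_0$ is not enough, since nearby policies can give different recommendations, and hence different information, in their benchmark runs. Lemma~\ref{lem:forecast}(ii) makes this rare.

\begin{theorem}\label{thm:continuum}
Let $\cP_0\subseteq\R^d$, let $U(a,\cdot,y)$ and $V(a,\cdot,y)$ be affine on $\cP_0$, and let $\Phi$ be a $(\lambda,\gamma,m)$-stabilizer. There is a set $\cQ\subseteq\cP_0$ of size at most $M=(|\cA||\cY|T)^{O(d)}$ such that the lazy mechanism for $\cQ$ satisfies \eqref{eq:main}, with the parameters in (b), against all of $\cP_0$. If $\cP_0=[0,1]$, then $\cQ$ can be computed in polynomial time.
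\end{theorem}

\section{Constructing Stabilizers}\label{sec:construct}

In both of our examples we obtain $\gamma=O(1/\lambda)$ with menus whose size does not depend on $\lambda$. Balancing $1/\lambda$ against $\lambda\zeta$ then gives regret $O(\sqrt\zeta)$.

\subsection{Contracts}

There are $d$ outcomes. Action $a$ costs $c(a)\in[0,1]$ and in state $y$ produces an outcome $o=o(a,y)$ of value $v(o)\in[0,1]$. A contract is a vector $p\in[0,1]^d$ of payments, and
\[
U(a,p,y)=p(o)-c(a),\qquad V(a,p,y)=v(o)-p(o).
\]
A contract is \emph{linear} if $p=\alpha v$ for some $\alpha\in[0,1]$. The space $\cP$ may consist of all contracts or of all linear contracts.

\begin{theorem}[Contracts]\label{thm:contract}
For every $\lambda\ge1$ there is a $(\lambda,1/\lambda,1)$-stabilizer. Against $\eps$-admissible Agents, the Principal can guarantee $\PR=O\big(\sqrt\eps+(D|\cA|/T)^{1/4}\big)$, where
\begin{enumerate}
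\item[(a)] $D=\min\{M\ln(M|\cA|),\ \ln^3(M|\cA|T)\}$ if $|\cP_0|\le M$ and $M\ge2$;
\item[(b)] $D=\ln^3(|\cA||\cY|T)$ if $\cP_0$ is the class of all linear contracts;
\item[(c)] $D=d^2\ln^3(|\cA||\cY|T)$ if $\cP_0$ is the class of all contracts.
\end{enumerate}
In cases (a) and (b) the mechanism runs in polynomial time.
\end{theorem}

\begin{proof}
Let $\Phi(q)=\{p\}$ with $p=(1-1/\lambda)q+v/\lambda$, which is linear if $q$ is. Fix $\pi$ and omit it from the notation. For every action $a$,
\[
U(a,p)=U(a,q)+V(a,q)/\lambda,\qquad V(a,p)=(1-1/\lambda)V(a,q).
\]
For any actions $a$ and $b$,
\[
\lambda\,\gap(a,p)\ge\lambda\big(U(b,p)-U(a,p)\big)\ge-\lambda\,\gap(b,q)+V(b,q)-V(a,q).
\]
Adding $V(a,p)$ and using $V(a,q)\le1$ gives
\[
V(a,p)+\lambda\,\gap(a,p)\ge V(b,q)-\lambda\,\gap(b,q)-1/\lambda .
\]
Minimizing over $a$ and maximizing over $b$ shows that $\Phi$ is a stabilizer. If $\zeta\le1$, take $\lambda=\zeta^{-1/2}$ in Theorem~\ref{thm:main} or~\ref{thm:continuum} to get $\PR=O(\sqrt\zeta)$. If $\zeta>1$ this bound is trivial. Finally, $NL=O(D)$ in each case, using the better of the two mechanisms in (a).
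\end{proof}

\subsection{Bayesian Persuasion}

Receiver (the Agent) has a set $\cS$ of $n\ge2$ strategies. His payoff is $u(s,y)\in[0,1]$ and Sender's is $v(s,y)\in[0,1]$. A policy is a signal scheme $p(\cdot|y)\in\Delta(\cS)$, and $\cP$ contains all such schemes. An action is a map $a:\cS\to\cS$ from signals to strategies. Thus $U(a,p,y)=\sum_\sigma p(\sigma|y)u(a(\sigma),y)$, and likewise for $V$.

\begin{definition}[Regularity]
The utility $u$ is \emph{regular} if every strategy that is optimal at a belief $x$ is uniquely optimal at some belief whose support is contained in that of $x$.
\end{definition}

For $x\in\R^\cY_{\ge0}$, write $|x|=\sum_yx(y)$ and $u(s,x)=\sum_yx(y)u(s,y)$. The \emph{margin} of $s$ is
\[
\mar(s,x)=\min_{s'\ne s}\big(u(s,x)-u(s',x)\big).
\]
It is positively homogeneous and superadditive in $x$.

Regularity is generic. It fails only if $\max_{x\in\Delta(F)}\mar(s,x)=0$ for some $s$ and $F\subseteq\cY$. Adding a constant to $u(s,\cdot)$ shifts this maximum by that constant, so the irregular utilities have measure zero. With two states, \citet{CRS} assume that each strategy is uniquely optimal at some belief. This implies regularity, because if two strategies tie in one state then one of them weakly dominates the other.

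The next lemma, proved in Appendix~\ref{app:construct}, says that a nearly optimal strategy can be made strictly optimal by discarding part of the probability mass, and that a short list of ways to discard mass suffices. We write $wx$ for the coordinatewise product.

\begin{lemma}\label{lem:thin}
If $u$ is regular, there is a $\kappa\in(0,1]$ with the following property:
\begin{equation}\label{eq:kappa}
x\in\Delta(\cY),\ \ \mar(s,x)\ge-\kappa\quad\Longrightarrow\quad\mar(s,wx)\ge\kappa\ \text{ for some }w\in[0,1]^\cY .
\end{equation}
For any such $\kappa$ there are sets $\cW_s\subseteq[0,1]^\cY$, of size at most $(12/\kappa^2)^n$, such that under the same hypothesis $\mar(s,wx)\ge\kappa/4$ for some $w\in\cW_s$.
\end{lemma}

\begin{theorem}[Bayesian Persuasion]\label{thm:bayes}
Let $u$ be regular, with $\kappa$ as in \eqref{eq:kappa}. For every $\lambda\ge8/\kappa$ there is a $\big(\lambda,\,8/(\kappa\lambda),\,(24/\kappa^2)^{n^2}\big)$-stabilizer. Against $\eps$-admissible Agents, the Principal can guarantee $\PR=O_{n,\kappa}\big(\sqrt\eps+(D/T)^{1/4}\big)$, where
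\begin{enumerate}
\item[(a)] $D=\min\{M\ln M,\ \ln^3(MT)\}$ if $|\cP_0|\le M$ and $M\ge2$;
\item[(b)] $D=|\cY|^2\ln^3(|\cY|T)$ if $\cP_0$ is the class of all signal schemes.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta=8/(\kappa\lambda)\le1$. Let $s_y$ be optimal in state $y$. Applying \eqref{eq:kappa} to the point mass at $y$ gives $\mar(s_y,y)\ge\kappa\ge1/\lambda$.

\emph{The menu.} Fix $q$. Choose a strategy $b(\sigma)$ and a vector $w_\sigma\in\cW_{b(\sigma)}$ for each signal $\sigma$. These choices define a scheme $p$. In state $y$, it draws $\sigma\sim q(\cdot|y)$, sends $b(\sigma)$ with probability $1-\eta+\eta w_\sigma(y)$, and sends $s_y$ otherwise. Let $\Phi(q)$ contain all these schemes. There are at most $\big(n(12/\kappa^2)^n\big)^n\le(24/\kappa^2)^{n^2}$ of them.

\emph{Choosing from the menu.} Fix $\pi$, let $x_\sigma(y)=\pi(y)q(\sigma|y)$, and let $b$ be an action that attains $\Vup_\lambda(q,\pi)$. Both $V$ and $\gap$ are sums over signals. So $b(\sigma)$ maximizes
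\[
v(s,x_\sigma)-\lambda\big(\max_{s'}u(s',x_\sigma)-u(s,x_\sigma)\big)
\]
over $s$. The maximum is nonnegative and $v(s,x_\sigma)\le|x_\sigma|$, so $\mar(b(\sigma),x_\sigma)\ge-|x_\sigma|/\lambda$. By Lemma~\ref{lem:thin} and homogeneity, some $w_\sigma\in\cW_{b(\sigma)}$ has $\mar(b(\sigma),w_\sigma x_\sigma)\ge\kappa|x_\sigma|/4$. Let $p$ be the scheme defined by these choices.

\emph{Every signal of $p$ has a large margin.} The mass $x'_\sigma=(1-\eta)x_\sigma+\eta w_\sigma x_\sigma$ is sent to $b(\sigma)$, and
\[
\mar(b(\sigma),x'_\sigma)\ge\Big(\frac{\eta\kappa}4-\frac1\lambda\Big)|x_\sigma|=\frac{|x_\sigma|}\lambda\ge\frac{|x'_\sigma|}\lambda .
\]
The remaining mass in state $y$ is sent to $s_y$, whose margin per unit of mass is also at least $1/\lambda$. By superadditivity, the total mass $z_s$ sent to any signal $s$ has $\mar(s,z_s)\ge|z_s|/\lambda$.

Disobeying $s$ therefore incurs a penalty of at least $|z_s|$, while it lowers Sender's payoff by at most $|z_s|$. Hence obedience attains $\Vlo_\lambda(p,\pi)$. In every state, obedience plays $b(\sigma)$ with probability at least $1-\eta$. Thus
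\[
\Vlo_\lambda(p,\pi)\ge V(b,q,\pi)-\eta\ge\Vup_\lambda(q,\pi)-\eta .
\]

For the regret bounds, take $\lambda=8/\sqrt{\kappa\zeta}$ when $\zeta\le\kappa$. This gives $\PR=O(\sqrt{\zeta/\kappa})$, which is trivial when $\zeta>\kappa$. Part (a) uses Theorem~\ref{thm:main}, and part (b) uses Theorem~\ref{thm:continuum} with $d=n|\cY|$.
\end{proof}

\section{The General Case}\label{sec:general}

Let $\Vup_\infty(p,\pi)$ and $\Vlo_\infty(p,\pi)$ be the largest and smallest values of $V(a,p,\pi)$ over exact best responses $a$. A policy $q$ is \emph{matched} if
\[
\sup_{p\in\cP}\Vlo_\infty(p,\pi)\ge\Vup_\infty(q,\pi)\qquad\text{for every }\pi\in\Delta(\cY).
\]
Call a game \emph{learnable} if for every $\delta>0$ there are an $\eps>0$ and mechanisms of width $o(T)$ that, for all large $T$, have $\PR\le\delta$ whenever $\Slack\le\eps$. The restriction on width excludes mechanisms that offer so many policies that the Agent cannot learn.

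\begin{theorem}\label{thm:general}
Let $\cP_0$ be finite. If every policy in $\cP_0$ is matched, the game is learnable. If two policies in $\cP_0$ are unmatched, it is not.
\end{theorem}

\begin{proof}
Suppose that all benchmarks are matched, and fix $q\in\cP_0$. For each $\pi$, some $p$ has $\Vlo_\infty(p,\pi)>\Vup_\infty(q,\pi)-\delta/2$. Since $\cA$ is finite, the same inequality holds with some finite $\lambda$ in place of $\infty$. By continuity and monotonicity it holds on a neighborhood of $\pi$ and for all larger $\lambda$. Finitely many such neighborhoods cover $\Delta(\cY)$. Doing this for each $q$ gives a $(\lambda,\delta/2,m)$-stabilizer with $\lambda$ and $m$ independent of $T$. Now apply Theorem~\ref{thm:main}(a) with $\eps=\delta/(8\lambda)$.

The second claim follows from Lemma~\ref{lem:exposed} below, since an unmatched policy is $(0,g)$-exposed for some $g>0$.
\end{proof}

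The theorem leaves open the case of exactly one unmatched benchmark, which the Principal may be able to imitate from the first round. For example, every game with $|\cP_0|=1$ is learnable. In persuasion we get an exact answer.

\begin{corollary}\label{cor:iff}
Persuasion with Receiver utility $u$ is learnable for every Sender utility and every finite benchmark class if and only if $u$ is regular.
\end{corollary}

\begin{proof}
Regularity suffices by Theorems~\ref{thm:main} and~\ref{thm:bayes}. Otherwise some $s$ is optimal at a belief $\pi$ but is not uniquely optimal at any belief supported within the support of $\pi$. Let Sender receive $1$ from $s$ and $0$ from all other strategies. Under $\pi$, every scheme has a best response that never plays $s$, so $\Vlo_\infty(p,\pi)=0$ for all $p$. A scheme $q$ that always sends the same signal has $\Vup_\infty(q,\pi)=1$. Take $\cP_0$ to be two such schemes.
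\end{proof}

\section{Impossibility Results}\label{sec:imposs}

The results of this section apply to every mechanism, whatever its forecasts and running time.

\begin{definition}[Exposed Policy]
A policy $q$ is \emph{$(\eps,g)$-exposed} if there are a prior $\pi$ and mixed actions $\mu^+$ and $(\mu^-_p)_{p\in\cP}$ such that, for all $p\in\cP$,
\[
\gap(\mu^+,q,\pi)\le\eps,\qquad\gap(\mu_p^-,p,\pi)\le\eps,\qquad V(\mu^-_p,p,\pi)\le V(\mu^+,q,\pi)-g .
\]
\end{definition}

\begin{lemma}\label{lem:exposed}
Suppose two distinct policies in $\cP_0$ are $(\eps,g)$-exposed, with $g\ge0$. For every mechanism, of width $N$ say, there are a state sequence and an Agent satisfying No Secret Information such that:
\begin{enumerate}
\item[(i)] if $|\cY|=1$, then $\Swap\le\eps$ and $\Secret=0$ in every run, and $\PR\ge g/2$;
\item[(ii)] if $\cP_0$ is finite, then $\Slack\le\eps+O\big(|\cP_0||\cA|^2\sqrt{N|\cA|/T}\big)$ and $\PR\ge g/2-12/\sqrt T$.
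\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:imposs}.

\begin{theorem}[The Rates are Optimal]\label{thm:lower}
Let $\eps\in[0,1]$.
\begin{enumerate}
\item[(a)] For each $|\cA|\ge3$ there is a linear contracting problem in which every mechanism has $\PR\ge\frac3{32}\sqrt\eps$ against some Agent who satisfies both assumptions of \citet{CRS} with $\eps_{\rm swap}=\eps$. Moreover, every mechanism of width $N$ has
\[
\PR=\Omega\Big(\min\big\{1,\ \sqrt\eps+(N|\cA|/T)^{1/4}\big\}\Big)
\]
against some $\eps$-admissible Agent. This holds both with two benchmark contracts and with all linear contracts as benchmarks.
\item[(b)] There is a regular persuasion problem with two states, two strategies and two benchmarks in which, for large $T$, every mechanism has $\PR=\Omega(\sqrt\eps+T^{-1/4})$ against some $\eps$-admissible Agent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta\in[0,1]$.

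(a) There is one state. Actions $0,1,2$ have values $v_j=0,\frac12,1$ and costs $0,\frac18,\frac7{16}$. Any further actions have value $0$ and positive cost. Identify a linear contract with its share $p\in[0,1]$. Action $j\in\{1,2\}$ becomes a best response at $b_j$, where $b_1=\frac14$ and $b_2=\frac58$. At both shares it gives the Principal $(1-b_j)v_j=\frac38$.

Define $\mu_p^-$ as follows. If $p<b_1$, play $0$, which gives the Principal nothing. Otherwise let $j$ be the largest index with $b_j\le p$.
\begin{itemize}
\item If $p>b_j+\delta$, play $j$. The Principal gets at most $\frac38-\frac\delta2$.
\item If $p\le b_j+\delta$, play $j-1$ with probability $\delta$ and $j$ otherwise. The gap is $\delta(p-b_j)/2\le\delta^2$. The Principal gets at most $(1-b_j)(v_j-\frac\delta2)\le\frac38-\frac{3\delta}{16}$.
\end{itemize}
So $b_1$ and $b_2$ are $(\delta^2,\frac{3\delta}{16})$-exposed. Apply Lemma~\ref{lem:exposed}(i), first with $\delta^2=\eps$ and then with $\delta^2=\min\{1,\eps+\sqrt{N|\cA|/T}\}$.

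(b) Let $\cY=\cS=\{0,1\}$, $u(s,y)=\ind{s=y}$, $v(s,y)=s$ and $\pi(1)=\frac14$. One benchmark sends signal $1$ always in state $1$, and with probability $\frac13$ in state $0$. The other exchanges the names of the signals. With favorable tie-breaking, each earns $\frac12$.

Under any scheme, at most one signal carries masses $(x_0,x_1)$ with $x_1>x_0$. Let $\mu^-_p$ play $0$ on every other signal. On this signal it plays $1$ if $x_1-x_0>\delta$, and otherwise plays $1$ with probability $1-\delta$. The gap is at most $\delta^2$. Since $x_0+x_1\le\frac12-(x_1-x_0)$, Sender gets at most $\frac12-\frac\delta2$. So both benchmarks are $(\delta^2,\frac\delta2)$-exposed. Apply Lemma~\ref{lem:exposed}(ii) with $\delta^2=\min\{1,\eps+T^{-1/2}\}$. The Agent is $\eps$-admissible because $C$ is sufficiently large.
\end{proof}

Part (a) matches Theorem~\ref{thm:contract}(b) up to logarithmic factors in $\eps$, $|\cA|$ and $T$ together. It also shows that any mechanism with the optimal rate must have small width.

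\section{Discussion and Conclusion}

Without a common prior or an alignment assumption, the optimal policy regret for contracts and for regular persuasion is of order $\sqrt\eps+T^{-1/4}$. For a fixed game, enlarging the benchmark class to all policies costs only logarithmic factors.

Several questions remain. Our constants for persuasion are exponential in $n^2$, and they depend on $\kappa$, which can be small when there are many states. The running time in Theorem~\ref{thm:continuum} is exponential in $d$. The analysis of the lazy mechanism uses the fact that the state sequence is fixed in advance, and we do not know whether small width is possible when nature reacts to the policies offered. Finally, Theorem~\ref{thm:general} does not classify games with exactly one unmatched benchmark.

\appendix

\section{Proofs from Section~\ref{sec:stab}}\label{app:stab}

\subsection{Proof of Lemma~\ref{lem:forecast}}

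We use the standard guarantee for exponential weights \citep[Theorem~2.2]{CL}. For any $k_0$ gain vectors in $[-1,1]^\cY$, even adaptively chosen ones, its average regret is at most $\sqrt{2\ln|\cY|/k_0}$. Take $k_0=1+\lceil2T^2\ln|\cY|\rceil$, so that this is at most $1/T$.

\paragraph{The algorithm.} For each $E\in\cE$, $a\in\cA$, $G\in\{U,V\}$ and sign, form the test
\[
h_t(\pi)=\pm E_t(\pi)\,G(a,p_E,\cdot)\in[-1,1]^\cY .
\]
There are $4|\cA||\cE|$ tests. Put $z_{h,t}=\langle h_t(\pi_t),y_t-\pi_t\rangle\in[-2,2]$ and $W_{h,t}=\prod_{\tau\le t}(1+\theta z_{h,\tau})>0$. In round $t$, let
\[
g_t(\pi)=\frac{\sum_hW_{h,t-1}\,h_t(\pi)}{\sum_hW_{h,t-1}}\in[-1,1]^\cY .
\]
Run a fresh copy of exponential weights over $\cY$ for $k_0$ steps. At step $k$ it proposes $\rho^k\in\Delta(\cY)$. Draw $\xi^k$ uniformly from $[0,1/(T|\cY|)]^\cY$, set
\[
\pi^k=\frac{\rho^k+\xi^k}{1+\|\xi^k\|_1},
\]
and feed back the gain vector $g_t(\pi^k)$. Finally, output $\pi_t=\pi^k$ for a uniformly random $k$.

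\paragraph{Bias.} We have $\|\pi^k-\rho^k\|_1\le2/T$. So for every state $y$ and every outcome of the draws,
\[
\frac1{k_0}\sum_k\langle g_t(\pi^k),y-\pi^k\rangle\le\frac1{k_0}\sum_k\langle g_t(\pi^k),y-\rho^k\rangle+\frac2T\le\frac3T .
\]
The sum $\sum_hW_{h,t}$ equals $\sum_hW_{h,t-1}$ times $1+\theta\langle g_t(\pi_t),y_t-\pi_t\rangle$. Hence
\[
\E\sum_hW_{h,T}\le4|\cA||\cE|\,(1+3\theta/T)^T\le12|\cA||\cE| .
\]
Let $\Lambda=\ln(1+\sum_hW_{h,T})$. Jensen's inequality gives $\E\Lambda\le\ln(13|\cA||\cE|)$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, each test $h$ of $E$ satisfies
\[
\theta\sum_tz_{h,t}-4\theta^2n_E\le\ln W_{h,T}\le\Lambda .
\]
This proves (i).

\paragraph{Smoothness.} Scale $\ell$ so that $\|\ell\|_\infty=1$, and choose $y$ with $|\ell_y|=1$. If $|\langle\ell,\pi^k\rangle|\le\delta$, then $|\langle\ell,\rho^k+\xi^k\rangle|\le2\delta$. Given $\rho^k$ and the other coordinates of $\xi^k$, this confines $\xi^k_y$ to an interval of length $4\delta$. That has probability at most $4\delta T|\cY|$. Averaging over $k$ proves (ii). \qed

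\subsection{Proof of Lemma~\ref{lem:pair}}

\paragraph{The algorithm.} Time is divided into epochs $k=1,2,\dots$. Epoch $k$ starts with uniform weights and uses the update $w_{t+1}(i)\propto w_t(i)e^{\eta_kf_t(i)}$, where $\eta_k=2^{-k}$. Let
\[
d_t=\sum_{i,j}w_t(i)w_t(j)\,|f_t(i)-f_t(j)|\le1 .
\]
The epoch is \emph{complete}, and ends, once its sum of the $d_t$ reaches $12\ln M/\eta_k$. The weights and epochs are deterministic functions of the rewards.

The experts $i_t$ and $j_t$ are two independent Markov chains with marginals $w_t$. Each is redrawn when an epoch starts. Within an epoch, each moves by a maximal coupling of $w_t$ and $w_{t+1}$, so it changes with probability $\frac12\|w_{t+1}-w_t\|_1$.

\paragraph{Regret.} Let $\bar f_t=\langle w_t,f_t\rangle$. The expected reward in round $t$ is $\bar f_t+d_t/2$. The variance of $f_t$ under $w_t$ is $\frac12\sum_{i,j}w_t(i)w_t(j)(f_t(i)-f_t(j))^2\le d_t/2$. Consider an epoch with rate $\eta$, and let $D$ be its sum of the $d_t$. Using $e^x\le1+x+x^2$ for $|x|\le1$, every expert $i$ satisfies
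\[
\eta\sum_tf_t(i)-\ln M\le\sum_t\ln\sum_jw_t(j)e^{\eta f_t(j)}\le\eta\sum_t\bar f_t+\frac{\eta^2D}2 ,
\]
where the sums are over the epoch. As $\eta\le\frac12$, the regret in the epoch is at most
\[
\frac{\ln M}\eta+\frac{\eta D}2-\frac D2\le\frac{\ln M}\eta-\frac D4 .
\]
Thus epoch $k$ has regret at most $2^k\ln M$, and at most $-2^{k+1}\ln M$ if it is complete. If there is only one epoch, the regret is at most $2\ln M$. Otherwise the next-to-last epoch cancels the last, and the total is at most $0$.

\paragraph{Switches.} Let $Z=\sum_jw_t(j)e^{\eta f_t(j)}\ge1$. Within an epoch,
\[
\frac12\|w_{t+1}-w_t\|_1=\frac1{2Z}\sum_iw_t(i)\big|e^{\eta f_t(i)}-Z\big|\le\frac{\eta e^\eta}2\,d_t\le\eta d_t .
\]
The sum of $\eta d_t$ over an epoch is at most $12\ln M+\frac12$. So each epoch contributes at most $2+24\ln M$ intervals in expectation. A complete epoch $k$ lasts at least $2^k$ rounds, so there are at most $1+\log_2T$ epochs. \qed

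\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The events.} Both mechanisms use Lemma~\ref{lem:forecast} with two kinds of events.
\begin{itemize}
\item \emph{Benchmark events} are $\ind{a^*(q,\pi)=r}$, labelled $q$, for $q\in\cP_0$ and $r\in\cA$.
\item \emph{Menu events} are $\ind{t\in I,\ \psi_\cM(\pi)=p,\ a^*(p,\pi)=r}$, labelled $p$, for $p\in\cM$ and $r\in\cA$. The static mechanism uses only $I=\{1,\dots,T\}$ and $\cM=\bigcup_q\Phi(q)$. The lazy mechanism uses every interval $I$ and every menu $\cM=\Phi(q)\cup\Phi(q')$.
\end{itemize}
In both cases $\E\Lambda=O(L)$ and the running time is polynomial. For the lazy mechanism set $N=2m\bar J$. Take $\theta=\min\{\frac14,\sqrt{N|\cA|L/T}\}$. We may assume that the second term is the smaller one, since otherwise \eqref{eq:main} follows from $\PR\le2$.

The forecaster controls every pair of menus and never sees which pair is in use. So the forecasts are independent of the random choices made in Lemma~\ref{lem:pair}. Conditional on $\pi_{1:T}$, the experts' rewards are fixed and that lemma applies. At most $2m$ policies are offered while the pair is constant, so the width is at most $N$.

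\paragraph{Total bias.} The rounds of the deployed run are partitioned by some number $K$ of menu events, each lying within one context. For the static mechanism, $K\le N|\cA|$. For the lazy mechanism, use the maximal intervals on which the pair is constant, which gives $\E[K\mid\pi_{1:T}]\le N|\cA|$. Let $B$ be the total bias of these events, and let $B_q$ be the total bias of the benchmark events of $q$. By Lemma~\ref{lem:forecast}(i),
\[
B\le4\theta T+K\Lambda/\theta,\qquad\max_qB_q\le4\theta T+|\cA|\Lambda/\theta .
\]
As $\Lambda$ is a function of the forecasts,
\begin{equation}\label{eq:bias}
\E\big[B+\max_qB_q\big]=O\big(\sqrt{N|\cA|LT}\big).
\end{equation}

\paragraph{From realized payoffs to forecast values.} Fix $\omega$ and any run. Let $\mu_t=\hat\mu_{p_t,r_t}$. For a state or distribution $z$, define
\[
F_t^\pm(z)=V(\mu_t,p_t,z)\pm\lambda\big(U(r_t,p_t,z)-U(\mu_t,p_t,z)\big).
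\]
The rule $h(p,r,a)=r$ shows that $\E_a\sum_t(U(r_t,p_t,y_t)-U(a_t,p_t,y_t))\le T\,\Swap$. Add $\lambda$ times this sum to the Principal's payoff, or subtract it, and then replace $a_t$ by $\mu_t$. Since $\lambda\ge1$, the replacement changes the expectation by at most $\lambda T\,\Secret$. Hence
\begin{align}
\E_a\sum_tV(a_t,p_t,y_t)&\ge\E_a\sum_tF_t^+(y_t)-\lambda T(\Swap+\Secret),\label{eq:lo}\\
\E_a\sum_tV(a_t,p_t,y_t)&\le\E_a\sum_tF_t^-(y_t)+\lambda T(\Swap+\Secret).\label{eq:up}
\end{align}
On each event of the relevant partition, $(p_t,r_t,\mu_t)$ is constant. There $F_t^\pm$ is a fixed linear combination of the functions $U(a,p_t,\cdot)$ and $V(a,p_t,\cdot)$, with total absolute weight at most $3\lambda$. So, for every realization of the Agent's actions, replacing $y_t$ by $\pi_t$ changes $\sum_tF_t^\pm$ by at most $3\lambda$ times the total bias. Because $r_t=a^*(p_t,\pi_t)$,
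\[
F_t^\pm(\pi_t)=\E_{a\sim\mu_t}\big[V(a,p_t,\pi_t)\pm\lambda\,\gap(a,p_t,\pi_t)\big].
\]
Thus $F_t^+(\pi_t)\ge\Vlo_\lambda(p_t,\pi_t)$ and $F_t^-(\pi_t)\le\Vup_\lambda(p_t,\pi_t)$. Using \eqref{eq:lo} for the deployed run and \eqref{eq:up} for the benchmark runs,
\begin{equation}\label{eq:combine}
\PR\le\frac1T\,\E\Big[\max_q\sum_t\Vup_\lambda(q,\pi_t)-\sum_t\Vlo_\lambda(p_t,\pi_t)\Big]+2\lambda\,\Slack+\frac{3\lambda}T\,\E\big[B+\max_qB_q\big].
\end{equation}

\paragraph{Comparing forecast values.} Let $\phi_t(q)=\max_{p\in\Phi(q)}\Vlo_\lambda(p,\pi_t)$. The stabilizer gives $\Vup_\lambda(q,\pi_t)\le\phi_t(q)+\gamma$. The static mechanism has $\Vlo_\lambda(p_t,\pi_t)=\max_q\phi_t(q)$. The lazy mechanism has $\Vlo_\lambda(p_t,\pi_t)=\max\{\phi_t(q_t),\phi_t(q_t')\}$, so Lemma~\ref{lem:pair} gives
\[
\E\Big[\sum_t\Vlo_\lambda(p_t,\pi_t)\ \Big|\ \pi_{1:T}\Big]\ge\max_q\sum_t\phi_t(q)-4\ln M .
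\]
In both cases the first term of \eqref{eq:combine} is at most $\gamma+4\ln M/T$. Since $\ln M\le L\le T$, combining this with \eqref{eq:bias} proves \eqref{eq:main}. \qed

\begin{remark}[Admissible Agents exist on every sequence]
An Agent who follows the recommendations has $\Secret=0$. His swap regret in a run is at most $2/T$ times its total bias. By \eqref{eq:bias} his slack is $O(\sqrt{N|\cA|L/T})$, which is absorbed by the last term of \eqref{eq:main}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:continuum}}

\paragraph{The representatives.} Let $R=8|\cA|^2|\cY|T^2$. For $G\in\{U,V\}$ and $a\ne a'$, call $\ell(p)=G(a,p,\cdot)-G(a',p,\cdot)\in\R^\cY$ a \emph{comparison vector}. Consider the affine functions of $p$
\[
\ell_y(p)-\frac jR\,\ell_{y'}(p)\quad(|j|\le R),\qquad G(a,p,y)-\frac jT\quad(|j|\le T),
\]
over all integers $j$ in these ranges and all $\ell,G,a,y,y'$. Their number $k$ is polynomial in $|\cA||\cY|T$. By the standard count of faces in a hyperplane arrangement, they have at most $\sum_{i\le d}2^i\binom ki\le(2k+1)^d=:M$ sign patterns in $\{-,0,+\}^k$. Let $\cQ$ contain one policy for each pattern that occurs in $\cP_0$. When $\cP_0=[0,1]$, it can be found by sorting the roots.

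Let $p_0\in\cP_0$ have the same pattern as $q\in\cQ$. The second family of functions shows that their utilities differ by at most $1/T$.

Now consider a comparison vector $\ell$. If $\ell(q)=0$, then $\ell(p_0)=0$, by the functions with $j=0$. Otherwise choose $y'$ with $|\ell_{y'}(q)|=\|\ell(q)\|_\infty$. Then $\ell_{y'}(p_0)$ has the same sign as $\ell_{y'}(q)$. For each $y$, the ratios $\ell_y/\ell_{y'}$ at $p_0$ and at $q$ compare in the same way with every $j/R$, and the ratio at $q$ lies in $[-1,1]$. So the ratios differ by at most $1/R$. It follows that $\langle\ell(p_0),\pi\rangle$ and $\langle\ell(q),\pi\rangle$ have the same sign unless
\begin{equation}\label{eq:amb}
\ell(q)\ne0\quad\text{and}\quad|\langle\ell(q),\pi\rangle|\le\|\ell(q)\|_\infty/R .
\end{equation}
Call round $t$ \emph{ambiguous for $q$} if \eqref{eq:amb} holds at $\pi_t$ for some comparison vector. The signs of the comparisons determine $a^*$. So $a^*(p_0,\pi_t)=a^*(q,\pi_t)$ in every other round.

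\paragraph{Ambiguous rounds are rare.} There are at most $2|\cA|^2$ comparison vectors. By Lemma~\ref{lem:forecast}(ii), each round is ambiguous for $q$ with conditional probability at most $8|\cA|^2T|\cY|/R=1/T$. The number $X_q$ of such rounds therefore has $\E e^{X_q}\le(1+(e-1)/T)^T\le e^2$. By Jensen's inequality, $\E\max_{q\in\cQ}X_q\le\ln M+2$.

\paragraph{Regret.} Only the treatment of the benchmark runs changes. Inequality \eqref{eq:up} holds for the run of $p_0$. In $F_t^-$, replace the policy $p_0$ by $q$, the recommendation by $r_t'=a^*(q,\pi_t)$, and $\mu_t$ by $\hat\mu_{p_0,r_t'}$. (The last is chosen arbitrarily if that context does not occur.) This changes $F_t^-(y_t)$ by at most $6\lambda$ in an ambiguous round and by at most $3\lambda/T$ in any other round.

The new function is constant on each benchmark event of $q$. So, as before, its sum over the realized states is at most $\sum_t\Vup_\lambda(q,\pi_t)+3\lambda B_q$. Thus \eqref{eq:combine} holds with the maxima taken over $\cQ$ and an extra term $\lambda(6\ln M+15)/T$. This term is $O(\lambda\sqrt{L/T})$, and the rest of the proof is unchanged. \qed

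\section{Proofs from Section~\ref{sec:construct}}\label{app:construct}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $\rho_s(x)=\max_{w\in[0,1]^\cY}\mar(s,wx)$, which is continuous in $x$. Suppose $\mar(s,x)\ge0$. Regularity gives a belief $z$, supported within the support of $x$, with $\mar(s,z)>0$. A small positive multiple of $z$ has the form $wx$, so $\rho_s(x)>0$. Hence $\max\{\rho_s(x),-\mar(s,x)\}$ is positive and continuous on the compact set $\cS\times\Delta(\cY)$. Any $\kappa\in(0,1]$ below its minimum satisfies \eqref{eq:kappa}.

Now fix $s$, and let $\Gamma(y)=(u(s,y)-u(s',y))_{s'\ne s}\in[-1,1]^{n-1}$. For $\alpha\in\Delta(\cS\setminus\{s\})$, let $w^\alpha(y)$ be $\langle\alpha,\Gamma(y)\rangle/\kappa$ clipped to $[0,1]$. Let $\cW_s$ consist of the vectors $w^\alpha$ as $\alpha$ ranges over a $(\kappa^2/4)$-net in the $\ell_1$ norm. By the usual volume bound, the net can be taken of size at most $(12/\kappa^2)^n$.

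Suppose $\mar(s,x)\ge-\kappa$. The function
\[
H(w,\alpha)=\sum_yx(y)\Big(w(y)\langle\alpha,\Gamma(y)\rangle-\frac\kappa2\,w(y)^2\Big)
\]
is concave in $w\in[0,1]^\cY$ and linear in $\alpha$, so it has a saddle point $(w^*,\alpha^*)$. For every $w$,
\[
\mar(s,wx)-\kappa/2\le\min_\alpha H(w,\alpha)\le\mar(s,wx).
\]
By \eqref{eq:kappa} the saddle value is at least $\kappa/2$, and therefore $\mar(s,w^*x)\ge\kappa/2$. Since $w^*$ maximizes $H(\cdot,\alpha^*)$, it equals $w^{\alpha^*}$ on the support of $x$. The nearest point $\alpha$ of the net has $\|w^\alpha-w^{\alpha^*}\|_\infty\le\kappa/4$. Hence $\mar(s,w^\alpha x)\ge\kappa/4$.
\end{proof}

\section{Proofs from Section~\ref{sec:imposs}}\label{app:imposs}

\begin{proof}[Proof of Lemma~\ref{lem:exposed}]
The distribution of $p_1$ does not depend on the states. So one of the two exposed policies, say $q$, has $\Pr[p_1=q]\le\frac12$. Let $\pi$, $\mu^+$ and $\mu_p^-$ witness that $q$ is exposed. In each round the Agent draws $a_t$ independently from
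\[
\nu_t=\begin{cases}\mu^+&\text{if }p_1=p_t=q,\\ \mu^-_{p_t}&\text{otherwise.}\end{cases}
\]
In the benchmark run for $q$ he always uses $\mu^+$. In the deployed run, on every state sequence,
\begin{equation}\label{eq:loss}
\E_\omega\frac1T\sum_t\big(V(\mu^+,q,\pi)-V(\nu_t,p_t,\pi)\big)\ge g\Pr[p_1\ne q]\ge g/2 .
\end{equation}
If $|\cY|=1$, then $\Secret=0$ and $\Swap=\frac1T\sum_t\gap(\nu_t,p_t,\pi)\le\eps$ in every run. With \eqref{eq:loss}, this proves (i).

\paragraph{No Secret Information.} Fix any states, any $\omega$ and any run. Within a context $(p,r)$ the actions are i.i.d. Let $\hat y$ be the empirical distribution of the states in that context. By bilinearity,
\[
\sum_{t\in(p,r)}\big(G(a_t,p,y_t)-G(\hat\mu_{p,r},p,y_t)\big)=\sum_{t\in(p,r)}\big(G(a_t,p,y_t)-G(a_t,p,\hat y)\big).
\]
The terms on the right are independent, lie in $[-2,2]$, and have means that sum to zero. So the expected absolute value is at most $2\sqrt{n_{p,r}}$. The assumption holds, and $\E_\omega\sup_{\rm runs}\Secret\le4\sqrt{N|\cA|/T}$.

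\paragraph{Swap regret.} Draw the states i.i.d.\ from $\pi$. In a given run, number the contexts $c=1,2,\dots$ in order of first appearance, and let $K$ be their number. Then $\E K\le N|\cA|$. For actions $a,a'$, define
\[
Z_{c,a,a'}=\sum_{t\in c}\ind{a_t=a}\Big(U(a',p_t,y_t)-U(a,p_t,y_t)-U(a',p_t,\pi)+U(a,p_t,\pi)\Big),
\]
with $Z_{c,a,a'}=0$ for $c>K$. Since $U(a',p_t,\pi)-U(a,p_t,\pi)\le\gap(a,p_t,\pi)$,
\[
\Swap\le\eps+\frac1T\,\E_a\sum_{c,a,a'}|Z_{c,a,a'}| .
\]
The context and action of round $t$ are determined before $y_t$ is drawn. So each $Z_{c,a,a'}$ is a sum of martingale differences bounded by $4$, and $\sum_c\E Z_{c,a,a'}^2\le16T$. By Cauchy--Schwarz,
\[
\E\sum_c|Z_{c,a,a'}|\le\Big(\E K\cdot\sum_c\E Z_{c,a,a'}^2\Big)^{1/2}\le4\sqrt{N|\cA|T}.
\]
Let $X(y_{1:T})$ be the conditional expectation, given the states, of $\frac1T\sum_{c,a,a'}|Z_{c,a,a'}|$ summed over all $|\cP_0|+1$ runs. Then
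\[
\E_\omega\sup_{\rm runs}\Swap\le\eps+X(y_{1:T}),\qquad\E X\le4(|\cP_0|+1)|\cA|^2\sqrt{N|\cA|/T}.
\]

\paragraph{Choosing the sequence.} Replacing $\pi$ by $y_t$ on the left of \eqref{eq:loss} gives a lower bound on $\PR$. Let $X'(y_{1:T})$ be the absolute value of the resulting change. Inside $\E_\omega$, the change is an average of $T$ martingale differences bounded by $4$, so $\E X'\le4/\sqrt T$. By Markov's inequality, some state sequence has both $X\le3\,\E X$ and $X'\le12/\sqrt T$. This sequence satisfies (ii).
\end{proof}

\end{document}
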